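\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\sq}[1]{\langle #1\rangle}

\begin{document}
\title{Braid ordering and unknotting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dehornoy floor of a braid is at most the unknotting number of its closure, whatever the number of strands. More generally, it is at most the number of saddles and double points of any oriented surface in the four-ball bounded by the closure. These bounds are sharp. They come from torsion in link Floer homology, which also gives a sharp form of Ito's genus inequality.
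\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq 2$, and let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$. Write $\alpha<_D\beta$ if $\alpha^{-1}\beta$ is given by a non-empty word whose generator of lowest index has only positive exponents. This is the {\it Dehornoy ordering}; it is total and left-invariant \cite{d}. Comparison with the powers of the full twist $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ measures the size of a braid.

\begin{defn}[\cite{i}]
The {\it Dehornoy floor} $[\beta]_D$ is the least integer $m\geq 0$ with $\Delta^{-2m-2}<_D\beta<_D\Delta^{2m+2}$.
\end{defn}

The fractional Dehn twist coefficient $\omega$ satisfies $[\beta]_D\leq|\omega(\beta)|\leq[\beta]_D+1$ \cite{ma}, so a bound for either quantity bounds the other.

Suppose that the closure $\widehat\beta$ is a knot $K$. Ito \cite{i} used braid foliations to prove
\begin{equation}\label{eq:ito}
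[\beta]_D<\frac{4g(K)-2}{n+2}+\frac32 .
\end{equation}
In particular $[\beta]_D\leq g(K)$, a bound which does not involve $n$. Later work looked for a four-dimensional counterpart. The slice genus $g_4$ cannot simply replace $g$, since there are $n$-braids with $\omega=n-2$ and slice closure \cite{hkk}. Building on \cite{fh}, Feller \cite{f} proved $|\omega(\beta)|\leq 2g_4(K)+n-1$. This gives no information unless $|\omega(\beta)|>n-1$.

We show that the dependence on $n$ disappears if one counts the saddles and double points of a surface in place of its genus.

\begin{thm}\label{thm:main}
Let $\beta\in B_n$, and let $F$ be a compact oriented surface, smoothly and generically immersed in $B^4$, whose boundary is the link $\widehat\beta$. If $F$ has $m$ double points and the radius function has $s$ saddles on $F$, then
\[ [\beta]_D\leq s+m. \]
\end{thm}

Let $u(K)$ be the unknotting number of $K$. The {\it fusion number} $\mathcal F(K)$ of a ribbon knot is the least number of bands in a ribbon disc.

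\begin{cor}\label{cor:main}
If a knot $K$ is the closure of a braid $\beta$, then
\[ [\beta]_D\leq u(K). \]
If $K$ is ribbon, then also $[\beta]_D\leq\mathcal F(K)$.
\end{cor}

The first inequality is attained for every $n$ and every value of $u$, and the second for every value of $\mathcal F$ (Proposition \ref{prop:sharp}). To our knowledge, it was not known before whether the floor is bounded on the braids whose closure has unknotting number one.

The proof finds torsion in link Floer homology, and gives more for knots. Let $\Ord(K)$ be the torsion order of $\mathit{HFK}^-(K)$ \cite{ae,jmz}.

\begin{thm}\label{thm:knots}
Let a knot $K$ be the closure of $\beta\in B_n$.
\begin{enumerate}
\item $[\beta]_D\leq 1+\dfrac{2g(K)-2}{n}$.
\item $\Ord(K)\geq\min\{[\beta]_D,\,n-1\}$.
\item If $[\beta]_D\geq n-1$, then $[\beta]_D\leq u(K')$ for every knot $K'$ smoothly concordant to $K$.
\end{enumerate}
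\end{thm}

Part (1) is sharp and implies \eqref{eq:ito}. A proof of such a bound by knot homology was asked for in \cite[Section 2.3]{hkk}. In part (2) the minimum is needed, because $\Ord(K)\leq n-1$ \cite{jmz}. Part (3) fails for $[\beta]_D=n-2\geq 1$.

Earlier Floer-theoretic bounds for $\omega$ that are independent of $n$ use the rank of a homology group \cite{hm}. The use of torsion to bound crossing changes and saddles is due to Alishahi--Eftekhary \cite{ae} and Juh\'asz--Miller--Zemke \cite{jmz}. Large torsion orders were known for special families, including cables \cite{hlp}, L-space satellites \cite{czz} and positive braids with a full twist \cite{h}.

Our argument draws on two earlier ideas. Plamenevskaya \cite{p} used the Dehornoy ordering to show that the transverse invariant of \cite{ost} is non-zero when $\omega>1$. We work with the grid state which defines that invariant. Feller and Hubbard \cite{fh} found that the homogenized Upsilon invariant detects $\omega$ at the parameter $2/(n-1)$, and this suggested our weight $1/(n-1)$. Upsilon invariants of spatial graphs, which are related to the weighted grids below, are studied in \cite{al,k,bd}. The new step is to pinch $n-1$ strands together at the chain level. This costs nothing on the transverse state, which is what removes the error term of size $n$.

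\section{Preliminaries}

In this section we fix a form of the braid word, set up grids with real weights, and recall what we need about link Floer homology. Coefficients are in $\F=\Z/2$.

\subsection{The Dehornoy floor}\label{sec:floor}

Put $\Lambda=\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$, and let $\tau$ be the full twist on the strands $2,\dots,n$. Then $\Delta^2=\Lambda\tau=\tau\Lambda$.

Suppose $[\beta]_D=k\geq1$. Then $\beta\geq_D\Delta^{2k}$ or $\beta\leq_D\Delta^{-2k}$, and the mirror map $\sigma_i\mapsto\sigma_i^{-1}$ exchanges the two cases. Our theorems are invariant under mirroring, so we may assume the first. Then
\begin{equation}\label{eq:form}
\beta=\Lambda^k w,\qquad\text{where the word $w$ contains no $\sigma_1^{-1}$.}
\end{equation}

\subsection{Weighted grids}

See \cite{most,oss} for background. Consider the torus $\mathbb R^2/N\Z^2$ with its unit grid. The square $\sq{c,y}$ has lower left corner $(c,y)$ and lies in column $c$ and row $y$. {\it Line} $c$ is the vertical circle between the columns $c-1$ and $c$. We write $[y,a)$ for the cyclic interval of rows $y,y+1,\dots,a-1$, which is empty if $y=a$.

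A {\it state} $x$ is a set of $N$ lattice points $(c,x_c)$, one on each vertical and each horizontal circle. A {\it rectangle} $r$ from $x$ to $x'$ is an embedded rectangle with lower left and upper right corners in $x$, with the other two corners in $x'$, and with no point of $x$ in its interior. The states $x$ and $x'$ must agree away from these corners.

A {\it weight} is a real function $\nu$ on the squares whose sum over each row and each column is $1$. We write $\nu(r)$ for its sum over $r$. A {\it marking} is a weight with values in $\{0,1\}$, which we also regard as a set of squares. For every weight there is a function $h_\nu$ on states such that
\begin{equation}\label{eq:h}
h_\nu(x')=h_\nu(x)+\tfrac12-\nu(r)\qquad\text{for each rectangle $r$ from $x$ to $x'$.}
\end{equation}
For a marking this is $-\frac12$ times the Maslov function, and every weight is an affine combination of markings. Any two states are joined by a chain of rectangles, so $h_\nu$ is unique up to a constant.

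Given a marking $\X$, let $x^\X$ be the state formed by the lower left corners of its squares. We normalize by $h_\nu(x^\X)=0$. Then $h_\nu$ depends affinely on $\nu$.

For a function $f$ on lattice points, let $f(x)$ be its sum over the state $x$, and put
\[ Df\sq{c,y}=f(c,y)+f(c+1,y+1)-f(c+1,y)-f(c,y+1). \]
Then $Df(r)=f(x)-f(x')$, and so
\begin{equation}\label{eq:D}
h_{\nu+Df}(x)=h_\nu(x)+f(x)-f(x^\X).
\end{equation}

Let $E$ be the vector space spanned by the states. Let $\partial\colon E\to E$ count all rectangles. For distinct squares $A,B$, let $\Psi_A$ count the rectangles containing $A$, and let $\Psi_{AB}$ count those containing both $A$ and $B$. Put $\epsilon(A,B)=1$ if $A$ and $B$ share a row or a column, and $\epsilon(A,B)=0$ otherwise. Then
\begin{equation}\label{eq:cliff}
\begin{gathered}
\partial^2=0,\qquad \partial\Psi_A=\Psi_A\partial,\qquad \Psi_A^2=0,\\
\Psi_A\Psi_B+\Psi_B\Psi_A=\epsilon(A,B)+\partial\Psi_{AB}+\Psi_{AB}\partial .
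\end{gathered}
\end{equation}
These are the usual relations for basepoint actions. To see them, count $r$ with coefficient $\prod_{A\subset r}T_A$, where the $T_A$ are variables. In the square of this operator all terms cancel in pairs, except for one term for each row and each column \cite[Section 4.6]{oss}. So the square is multiplication by $\sum_S\prod_{A\subset S}T_A$, where $S$ runs over the rows and columns. Now expand in the variables $T_A-1$.

Put $P_{c,j}=\Psi_{\sq{c-1,j}}+\Psi_{\sq{c,j}}$. This chain map counts the rectangles which have the segment from $(c,j)$ to $(c,j+1)$ in a vertical side. It is the pentagon map of \cite{most} in another notation.

\begin{lem}\label{lem:P}
Let $\nu,\nu'$ be non-negative weights which agree outside the columns $c-1$ and $c$, and let $\lambda,\lambda'$ be their restrictions to column $c-1$. Write $\nu'=\nu+Df$, where $f$ is supported on line $c$ and $f(c,y+1)-f(c,y)=\lambda'(y)-\lambda(y)$. Suppose that $x'$ occurs in $P_{c,j}x$, and let $y\in\{j,j+1\}$.
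\begin{enumerate}
\item $h_\nu(x')+f(x')\leq h_\nu(x)+\frac12+f(c,y)$.
\item Suppose $\sq{c-1,q},\sq{c,a}\in\X$, and let $\X'$ be obtained from $\X$ by exchanging these two columns. Normalize $h_\nu$ at $x^\X$ and $h_{\nu'}$ at $x^{\X'}$. Then
\[ h_{\nu'}(x')\leq h_\nu(x)+\lambda'[q,a)+\lambda[y,a)-\lambda'[y,a). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r$ be a rectangle from $x$ to $x'$ counted by $P_{c,j}$. Its side on line $c$ contains $(c,y)$. By \eqref{eq:h} we must show $f(c,x'_c)-f(c,y)\leq\nu(r)$. If $r$ lies to the left of this side, then $x'_c$ is the lower end of the side. The difference is then the sum of $\nu-\nu'$ over the rows $[x'_c,y)$ of column $c-1$. If $r$ lies to the right, then $x'_c$ is the upper end, and the difference is the sum of $\nu-\nu'$ over the rows $[y,x'_c)$ of column $c$. In both cases these squares lie in $r$, and $\nu,\nu'\geq0$.

(2) The function $h_\nu+f$ satisfies \eqref{eq:h} for $\nu'$, and its value at $x^\X$ is $f(c,a)$. The rows $[q,a)$ of column $c-1$ form a rectangle from $x^\X$ to $x^{\X'}$. Hence
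\[ h_{\nu'}=h_\nu+f-f(c,a)-\tfrac12+\lambda'[q,a). \]
Apply (1), using $f(c,y)-f(c,a)=\lambda[y,a)-\lambda'[y,a)$.
\end{proof}

\subsection{Torsion in link Floer homology}

A {\it grid diagram} $G$ is a pair of disjoint markings $(\X,\OO)$. It represents an oriented link, with vertical segments crossing over horizontal ones. Let $R=\F[U,V]$. The complex $C(G)$ is the free $R$-module on the states, and its differential counts a rectangle $r$ with coefficient $U^{\X(r)}V^{\OO(r)}$. We give $U^iV^jx$ the {\it degree} $(h_\X(x)+i,\,h_\OO(x)+j)$. The differential has degree $(\frac12,\frac12)$. Up to a constant, the Alexander grading is the first coordinate minus the second.

The numbers $h_\X(x)$ and $h_\OO(x)$ lie in $\frac12\Z$ and are congruent modulo $\Z$. Setting $U=V=1$ identifies the elements of degree $(i,j)$ with the sums of states on which $i-h_\X$ and $j-h_\OO$ are non-negative integers. We use the same letter for a homogeneous element and its image in $E$. Likewise, a rectangle count which raises $h_\X$ and $h_\OO$ by at most $i$ and $j$, where $i,j\in\frac12+\Z$, lifts to an $R$-linear map of degree $(i,j)$. An identity between maps of the same degree can be checked in $E$.

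Let $\CFL(L)$ be the link Floer complex over $R$, with two basepoints on each component and one variable for each type of basepoint. We use the following known facts.

\begin{prop}\label{prop:known}
Let $G$ be a grid diagram of size $N$ of an $\ell$-component link $L$.
\begin{enumerate}
\item {\rm(\cite{mos,z1})} $C(G)$ is homotopy equivalent to a direct sum of $2^{N-\ell}$ copies of $\CFL(L)$. For a knot, the equivalence respects degrees once the copies are shifted, and the Alexander shifts lie in an interval of length $N-1$.
\item {\rm(\cite{os2,z2})} For the unknot $O$ we have $\CFL(O)\simeq R$ and $\CFL(L\sqcup O)\simeq\CFL(L)\oplus\CFL(L)$.
\item {\rm(\cite{os1})} For a knot $K$, the complex $\CFL(K)$ is graded homotopy equivalent to a free complex generated in Alexander gradings between $-g(K)$ and $g(K)$. Also $H_*(V^{-1}\CFL(K))\cong\F[U,V^{\pm1}]$.
\item {\rm(\cite{z3})} For concordant knots $K,K'$ there are grading-preserving chain maps $\CFL(K)\to\CFL(K')\to\CFL(K)$ which become quasi-isomorphisms when $U$ and $V$ are inverted.
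\end{enumerate}
\end{prop}

Let $t(L)$ be the least $t\geq 0$ such that $V^t$ annihilates the $R$-torsion submodule of $H_*(\CFL(L))$. For knots this is the torsion depth of \cite{ae}. By Proposition \ref{prop:known} it can be computed from $C(G)$, it vanishes for the unknot, and $t(L\sqcup O)=t(L)$. The next lemma is proved in \cite{ae} for crossing changes of knots, and the saddle maps are those of \cite{s}. We include a proof to cover links.

\begin{lem}\label{lem:t}
If $L$ and $L'$ differ by a crossing change or an oriented saddle move, then $t(L)\leq t(L')+1$. In particular $t(L)$ is finite.
\end{lem}

\begin{proof}
It suffices to find chain maps $C(G)\to C(G')\to C(G)$ whose composite is homotopic to $V$, for some diagrams $G,G'$ of the two links.

A saddle move is realized by exchanging the $\OO$-squares of two adjacent columns \cite[Chapter 8]{oss}. Then $\OO'=\OO+Df$, where $f(x)\in\{0,1\}$ for all states. Grade $C(G')$ by $(h_\X,h_\OO+f)$. The identity of $E$ lifts to chain maps of degrees $(0,1)$ and $(0,0)$ in the two directions, and their composite is $V$.

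A crossing change is realized by exchanging two adjacent columns $c-1,c$ \cite[Chapters 3 and 6]{oss}. Let $\sq{c,a}\in\X$. Write $\X'=\X+Df_\X$ and $\OO'=\OO+Df_\OO$ as in Lemma \ref{lem:P}, with $f_\X(c,a)=f_\OO(c,a)=0$. Then $f_\X(c,a+1)=1$. Grade $C(G')$ by $(h_\X+f_\X,h_\OO+f_\OO)$. By Lemma \ref{lem:P}(1) with $y=a$, the map $P_{c,a}$ lifts to a map $C(G)\to C(G')$ of degree $(\frac12,\frac12)$. In the other direction take $y=a+1$ for $\X$ and $y=a$ for $\OO$; this gives a lift of degree $(-\frac12,\frac12)$. By \eqref{eq:cliff} we have $P_{c,a}^2=1+\partial\Psi_{AB}+\Psi_{AB}\partial$, where $A=\sq{c-1,a}$ and $B=\sq{c,a}$. Since $B\in\X$, the map $\Psi_{AB}$ lifts to $C(G)$ with degree $(-\frac12,\frac12)$. So the composite is homotopic to the lift of the identity of degree $(0,1)$, which is $V$.
\end{proof}

Every rectangle from $x^\X$ contains a square of $\X$ at its lower left corner. Therefore
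\begin{equation}\label{eq:mu}
\partial x^\X=U\mu
\end{equation}
in $C(G)$, where $\mu$ is a cycle of degree $(-\frac12,\frac12)$ whose homology class is torsion.

\section{Proof of Theorem \ref{thm:main}}

We will show that $V^{k-1}\mu$ is not a boundary, for a suitable grid diagram of the braid \eqref{eq:form}. First we construct a functional on $H_*(E)$ which detects the cycles with leading term $x^\X$. Then we choose a weight $\nu$ for which each such cycle must contain a state where $h_\nu$ is large.

For $1\leq c\leq N-1$, let $s_c$ be the exchange of the columns $c-1$ and $c$. We have $P_{c,j}+P_{c,j-1}=\partial\Pi+\Pi\partial$, where $\Pi$ is the projection onto the states containing $(c,j)$. So all the $P_{c,j}$ induce the same map $P_c$ on $H_*(E)$.

\begin{lem}\label{lem:phi}
There are linear maps $\phi_\X\colon H_*(E)\to\F$, one for each marking $\X$, with the following properties.
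\begin{enumerate}
\item $\phi_{s_c\X}\circ P_c=\phi_\X$.
\item If $z$ is a cycle in which every state other than $x^\X$ has $h_\X<0$, then $\phi_\X(z)$ is the coefficient of $x^\X$ in $z$.
\item $\phi_\X\circ\Psi_A=0$ for $A\in\X$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a row $j$, and let $e_c$ be the map induced by $\Psi_{\sq{c,j}}$. By \eqref{eq:cliff}, $e_c^2=0$ and $e_ce_{c'}+e_{c'}e_c=1$ for $c\neq c'$. Since $P_c=e_{c-1}+e_c$, we get $P_c^2=1$ and $P_cP_{c+1}+P_{c+1}P_c=1$, and $P_c$ commutes with $P_{c'}$ for $|c-c'|\geq2$. Hence
\[ P_cP_{c+1}P_c=P_c+P_{c+1}=P_{c+1}P_cP_{c+1}. \]
So $s_c\mapsto P_c$ defines a representation $\pi\mapsto P_\pi$ of the symmetric group. The same relations, in the row of a square $A$, give $P_c\Psi_A=\Psi_{s_cA}P_c$ on homology.

Let $\mathbb D=\{\sq{c,c}\}$ be the diagonal marking. A state with a rectangle to $x^{\mathbb D}$ differs from it on two lines $i,i'$, and it has exactly two such rectangles, $[i,i')\times[i',i)$ and $[i',i)\times[i,i')$. Thus the coefficient of $x^{\mathbb D}$ vanishes on boundaries, and we take it as $\phi_{\mathbb D}$. Property (2) is clear for $\mathbb D$. So is (3), because these rectangles contain no square of $\mathbb D$. Each marking is $\pi\mathbb D$ for a unique $\pi$, and we put $\phi_{\pi\mathbb D}=\phi_{\mathbb D}P_\pi^{-1}$. Then (1) and (3) hold for all markings.

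It remains to deduce (2) for $\X$ from (2) for $\X'=s_c\X$. Let $\sq{c-1,q},\sq{c,a}\in\X$, and put $P=P_{c,a-1}$. Lemma \ref{lem:P}(2) with $\nu=\X$, $\nu'=\X'$ and $y=a$ shows that $P$ sends states with $h_\X<0$ to sums of states with $h_{\X'}<0$. A rectangle counted in $Px^\X$ has upper right corner $(c,a)$. The one of width one ends at $x^{\X'}$ and contains no square of $\X'$, so $h_{\X'}(x^\X)=-\frac12$. Any other contains a square of $\X\cap\X'$ at its lower left corner, so it ends at a state with $h_{\X'}\leq-1$. Thus $Pz$ satisfies the hypothesis of (2) for $\X'$, with the same leading coefficient as $z$.
\end{proof}

For a non-negative weight $\nu$, define
\[ d(\X,\nu)=\min_z\ \max_{x\text{ in }z}\ h_\nu(x), \]
where $z$ runs over the cycles of $E$ with $\phi_\X(z)=1$. Lemma \ref{lem:phi}(2) gives
\begin{equation}\label{eq:zero}
d(\X,\X)\geq0 .
\end{equation}
In the situation of Lemma \ref{lem:P}(2), with $1\leq c\leq N-1$, Lemma \ref{lem:phi}(1) gives
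\begin{equation}\label{eq:cost}
d(\X',\nu')\leq d(\X,\nu)+\lambda'[q,a)+\lambda[y,a)-\lambda'[y,a)
\end{equation}
for every $y$. We call the sum of the last three terms the {\it cost} of the exchange.

All of our theorems rest on the next lemma. Parts (3) and (4) are needed only for the genus bound.

\begin{lem}\label{lem:key}
Let $\beta=\Lambda^kw$ be as in \eqref{eq:form}, with $k\geq1$. There are a grid diagram $(\X,\OO)$ of the mirror image of $\widehat\beta$ and a non-negative weight $\nu$ such that the function $\eta=(n-1)h_\nu$ has the following properties.
\begin{enumerate}
\item $\eta\leq h_\OO+(n-2)(h_\X+1)$, and $\eta(x^\X)=0$.
\item Every cycle $z\in E$ with $\phi_\X(z)=1$ contains a state with $\eta\geq k$.
\item There is a cycle $z_0+z_1+z_2+\cdots\in E$ with $z_0=x^\X$, such that every state in $z_i$ has $h_\X=-i$, $h_\OO\leq(n-1)i$ and $\eta\leq i$.
\item If $\widehat\beta$ is a knot, one can write $\X=\{X_0,\dots,X_{N-1}\}$ and choose squares $Y_1,\dots,Y_{N-1}$ as follows. For $i\geq1$, the square $Y_i$ lies in the row of $X_i$ and in the column of some $X_j$ with $j<i$, and $\nu(Y_i)=1-\nu(X_i)=\frac1{n-1}$.
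\end{enumerate}
\end{lem}

\begin{proof}
Put $p=n-1$, and let $\delta_y$ be the unit mass in row $y$. The proof has five steps. In the first two we construct the diagram and the weight. In the next two we move columns across the diagram until the weight becomes trivial, gaining $1/p$ from each factor $\Lambda$. The last step constructs the cycle in (3).

\medskip
\textbf{Step 1: The grid diagram}
\medskip

Draw the strands as horizontal lines running to the right, numbered from the bottom. A {\it jump} moves one strand vertically from a source height to a target height, passing over the strands in between. Start with the strands at heights $0<b_1<\dots<b_p=1$. A {\it new} height is a number in $(0,1)$ not used before. Perform the following jumps in order.

\begin{itemize}
\item[(J1)] The top strand jumps down to a new height, crossing nothing.
\item[(J2)] Read the word $\Lambda^kw$. For the first half $\sigma_1\cdots\sigma_{n-1}$ of a factor $\Lambda$, the lowest strand jumps to a new height above all the others. We call this a {\it long jump}. Every other letter is one jump to a new height, crossing one strand: for $\sigma_i$, strand $i$ jumps up, and for $\sigma_i^{-1}$, strand $i+1$ jumps down.
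\item[(J3)] The lowest strand jumps down to height $0$. Then the others, from bottom to top, jump down to new heights $a_1<\dots<a_p$, all smaller than the positive heights used before.
\item[(J4)] For $j=p,p-1,\dots,1$, the strand at $a_j$ jumps to $b_j$.
\end{itemize}

There are no crossings in (J3) and (J4). Each height used is the source of exactly one jump and the target of exactly one jump. Number the jumps $0,\dots,N-1$, and relabel the heights in increasing order as the rows $0,\dots,N-1$. Put $q=b_p=N-1$. In column $c$, place the square of $\X$ at the source of jump $c$ and the square of $\OO$ at its target. This is the standard grid diagram of a closed braid. An upward jump makes negative crossings, so it represents the mirror image of $\widehat\beta$.

\medskip
\textbf{Step 2: Pinching $p$ strands}
\medskip

The jump from $a_j$ to $b_j$ is in column $N-j$. We redirect all the jumps (J4) to row $q$, and let the $p$ strands separate again in column $0$. Formally, for $1\leq j\leq p-1$ let $Q_j$ be the set of lattice points $(c,y)$ with $N-j<c\leq N$ and $b_j<y\leq q$, and put
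\[ \OO^*=\OO-\sum_{j=1}^{p-1}D\mathbf 1_{Q_j},\qquad \nu=\frac1p\,\OO^*+\frac{p-1}{p}\,\X . \]
The $j$-th term moves a unit mass from $\sq{N-j,b_j}$ to $\sq{N-j,q}$, and a unit mass from $\sq{0,q}$ to $\sq{0,b_j}$. So $\OO^*$ is non-negative except possibly at $\sq{0,q}\in\X$, where its value is $1-p$. Hence $\nu\geq0$.

On the lines $N-j+1,\dots,N-1$ the state $x^\X$ has the heights $a_{j-1},\dots,a_1$, which lie below $b_j$. So $x^\X\cap Q_j$ is the single point $(0,q)$. By \eqref{eq:D} we get $h_{\OO^*}\leq h_\OO+p-1$. Since $\eta=h_{\OO^*}+(p-1)h_\X$, this proves (1).

For (4), put $X_0=\sq{0,q}$, and let $X_i$ lie in the row of the $\OO$-square in the column of $X_{i-1}$. For $i\geq1$, the row of $X_i$ contains exactly one square $Y_i$ on which $\OO^*$ is non-zero. It lies in the column of $X_{i-1}$ or of $X_0$, and the values of $\nu$ are as stated.

\medskip
\textbf{Step 3: Moving the pinch through the braid}
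\medskip

At each moment we call one strand {\it outer} and the other $p$ strands {\it inner}. The outer strand is the lowest one, except during a factor $\Lambda$, when it is the strand which makes the long jump. Since $w$ contains no $\sigma_1^{-1}$, a jump of an inner strand never changes which strand is outer.

Let $I_c$ be the sum of the unit masses at the heights of the inner strands just after jump $c$, where the jumps (J4) are now taken to have target $q$. Column $0$ of $\nu$ is $\frac1pI_0$. If $c\geq1$ and jump $c$ goes from $a$ to $b$, then column $c$ of $\nu$ is
\[ J(a,b)=\tfrac{p-1}{p}\,\delta_a+\tfrac1p\,\delta_b . \]

We apply $s_1,s_2,\dots,s_{N-1}$ to $\X$ in turn, changing the weight at the same time. Before $s_c$ is applied, the $\X$-squares of the columns $c-1,c$ are in the rows $q,a$, and these columns carry the weights $\lambda=\frac1pI_{c-1}$ and $J(a,b)$. We replace them by $\lambda'$ and $\frac1pI_c$, where
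\[
\lambda'=\begin{cases}\delta_a&\text{if an inner strand jumps,}\\ J(a,o)&\text{if the outer strand jumps.}\end{cases}
\]
Here $o$ is the height of the strand which is outer after the jump. In the first case $I_c=I_{c-1}-\delta_a+\delta_b$, and in the second $I_c=I_{c-1}+\delta_b-\delta_o$. So the row sums are preserved, and we again have a non-negative weight.

We compute the cost in \eqref{eq:cost}. Note that $[q,a)$ consists of row $q$ and the rows below $a$. There are four cases.

\begin{itemize}
\item An inner strand jumps. Take $y=a$. The cost is $\delta_a[q,a)=0$.
\item The outer strand jumps for a letter $\sigma_1$ of $w$. Then $a<o<q$. Take $y=a$. The cost is $\lambda'[q,a)=0$.
\item The outer strand jumps down to $o=0$ in (J3). Take $y=0$. All inner strands lie above $a$, so the cost is $\frac1p+0-\frac1p=0$.
\item The outer strand makes a long jump. Then $a<o=b<q$, and all inner strands lie strictly between $a$ and $b$. Take $y=b$. We have $\lambda'[q,a)=0$, $\lambda[b,a)=0$ and $\lambda'[b,a)=\frac1p$, so the cost is $-\frac1p$.
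\end{itemize}

There are $k$ long jumps. So the resulting pair $(\X_1,\nu_1)$ satisfies
\begin{equation}\label{eq:gain}
d(\X_1,\nu_1)\leq d(\X,\nu)-\frac kp .
\end{equation}

\medskip
\textbf{Step 4: Removing the outer strand}
\medskip

Call a column {\it trivial} if all its weight is on its marked square. The columns of $(\X_1,\nu_1)$ which come from inner jumps are trivial. So is the last column, because $I_{N-1}=p\,\delta_q$. The remaining columns are, from left to right,
\[ J(o_0,o_1),\ J(o_1,o_2),\ \dots,\ J(o_{l-1},o_l), \]
where $o_0,\dots,o_l$ are the successive heights of the outer strand, and $o_0=o_l=0$. The marked square of $J(o_i,o_{i+1})$ is in row $o_i$.

Move the first of these columns to the right end by exchanges. When it passes a trivial column, just exchange the two weights. When it has weight $J(o_0,o_i)$ and passes $J(o_i,o_{i+1})$, replace the two weights by $\delta_{o_i}$ and $J(o_0,o_{i+1})$. Each exchange has $\lambda'=\delta_a$, so its cost with $y=a$ is zero. At the end the moving column has weight $J(o_0,o_l)=\delta_{o_0}$, and every column is trivial. By \eqref{eq:zero} we get $d(\X_1,\nu_1)\geq0$. With \eqref{eq:gain} this gives $d(\X,\nu)\geq k/p$, which is (2).

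\medskip
\textbf{Step 5: Comparison with a one-strand braid}
\medskip

Let $r_c$ be the source of jump $c$, and put $\OO'=\{\sq{c,r_{c+1}}\}$. The diagram $(\X,\OO')$ is a closed $1$-braid, so it represents the unknot. Its homology has no torsion, so the cycle $\mu$ of \eqref{eq:mu} for this diagram is the boundary of an element $v$ of degree $(-1,0)$. Then $z=x^\X+v$ is a cycle of $E$. All its states have $h_{\OO'}\leq0$, and $h_\X$ is a negative integer on the states of $v$. Let $z_i$ be the part of $z$ where $h_\X=-i$.

Let $\mathbb W$ be $\OO$ or $\OO^*$. Column $c$ of $\mathbb W-\X$ is $S_{c+1}-S_c$, where $S_c$ is the sum of the unit masses at the heights of the $n$ strands on line $c$. For $\OO^*$ we use the redirected strands, so that $S_0=\delta_0+p\,\delta_q$. It follows that
\[ \OO'=\tfrac1n\mathbb W+\tfrac{n-1}{n}\X+Df,\qquad\text{where }\ f(c,y+1)-f(c,y)=\bigl(\delta_{r_c}-\tfrac1nS_c\bigr)(y). \]
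The function $f(c,\cdot)$ is non-increasing around the circle except across row $r_c$, so it is smallest at $y=r_c$. Thus $f(x)\geq f(x^\X)$ for every state $x$, and \eqref{eq:D} gives
\[ h_{\mathbb W}+(n-1)h_\X\leq n\,h_{\OO'}. \]
On the states of $z_i$ we therefore have $h_\OO\leq(n-1)i$ and $h_{\OO^*}\leq(n-1)i$. Hence $\eta=h_{\OO^*}-(n-2)i\leq i$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=[\beta]_D$. We may assume that $k\geq1$ and that $\beta$ has the form \eqref{eq:form}. Let $G$ be the diagram of Lemma \ref{lem:key}, let $L$ be the link it represents, and put $t=t(L)$.

The class of $\mu$ is torsion, so $V^t\mu=\partial v$ for some $v\in C(G)$ of degree $(-1,t)$. Then $z=x^\X+v$ is a cycle of $E$, and $\phi_\X(z)=1$ by Lemma \ref{lem:phi}(2). The states of $v$ have $h_\X\leq-1$ and $h_\OO\leq t$. So Lemma \ref{lem:key}(1) gives $\eta\leq t$ on all states of $z$. By Lemma \ref{lem:key}(2),
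\[ k\leq t(L). \]

The level sets of the radius on the mirror image of $F$ lead from $L$ to the empty link. They change by isotopies, by births and deaths of split unknots, by $s$ oriented saddle moves and by $m$ crossing changes. Proposition \ref{prop:known}(2) and Lemma \ref{lem:t} give $t(L)\leq s+m$.
\end{proof}

An unknotting sequence gives a disc with $s=0$ and $m=u(K)$, and a ribbon disc has $m=0$. This proves Corollary \ref{cor:main}.

\section{Proof of Theorem \ref{thm:knots}}

Put $k=[\beta]_D$. All three statements are trivial if $k=0$, so we assume \eqref{eq:form} with $k\geq1$. We use the notation of Lemma \ref{lem:key}, and we replace $K$ and $K'$ by their mirror images, so that $G=(\X,\OO)$ represents $K$.

\begin{proof}[Proof of (1)]
We find a second torsion class whose Alexander grading is far from that of $\mu$. Let $z=\sum z_i$ be the cycle of Lemma \ref{lem:key}(3), and put $\zeta=z_0+\dots+z_{k-1}$. In $E$ we have $\partial\zeta=\partial(z_k+z_{k+1}+\cdots)$. So the states of $\partial\zeta$ have $h_\X\leq\frac12-k$ and $h_\OO\leq(n-1)(k-1)+\frac12$. Let $\mu'\in C(G)$ be the corresponding cycle of degree $(\frac12-k,\,(n-1)(k-1)+\frac12)$. Then $U^k\mu'$ is a boundary.

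Put $\Psi=\Psi_{X_{N-1}}\cdots\Psi_{X_1}$, $\Psi'=\Psi_{Y_1}\cdots\Psi_{Y_{N-1}}$ and $e=\frac{N-1}{2}$. On homology, $\Psi_{X_i}$ commutes with $\Psi_{Y_j}$ for $j<i$, and $\Psi_{Y_i}\Psi_{X_i}=1+\Psi_{X_i}\Psi_{Y_i}$. By Lemma \ref{lem:phi}(3),
\[ \phi_\X\Psi_{Y_1}\cdots\Psi_{Y_i}\Psi_{X_i}=\phi_\X\Psi_{Y_1}\cdots\Psi_{Y_{i-1}}, \]
and hence $\phi_\X\Psi'\Psi=\phi_\X$. By \eqref{eq:h}, $\Psi$ lifts to a chain map of $C(G)$ of degree $(-e,e)$, and $\Psi'$ raises $h_\X$ by at most $e$. By Lemma \ref{lem:key}(4), $\Psi$ raises $\eta$ by at most $(3-n)e$, and $\Psi'$ raises it by at most $(n-3)e$.

We claim that $\Psi\mu'$ is not a boundary. Suppose $\Psi\mu'=\partial v$, where $v$ has degree $(-k-e,\,(n-1)(k-1)+e)$. Then $z'=\Psi\zeta+v$ is a cycle of $E$. The states of $z'+\Psi z$ have $h_\X\leq-k-e$, so those of $\Psi'(z'+\Psi z)$ have $h_\X<0$. Therefore
\[ \phi_\X(\Psi'z')=\phi_\X(\Psi'\Psi z)=\phi_\X(z)=1. \]
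On the other hand, $\eta\leq k-1+(3-n)e$ on all states of $z'$. This follows from Lemma \ref{lem:key}(3) for $\Psi\zeta$, and from Lemma \ref{lem:key}(1) for $v$. So $\eta\leq k-1$ on all states of $\Psi'z'$. This contradicts Lemma \ref{lem:key}(2), and proves the claim.

By Proposition \ref{prop:known}, $C(G)$ is homotopy equivalent to a free complex generated in Alexander gradings in an interval $[\alpha_-,\alpha_+]$ of length $2g(K)+N-1$. On that complex, multiplication by $U$ is an isomorphism from grading $\alpha$ to $\alpha+1$ when $\alpha\geq\alpha_+$. Multiplication by $V$ is an isomorphism from grading $\alpha$ to $\alpha-1$ when $\alpha\leq\alpha_-$.

The class of $\mu$ is killed by $U$. It is non-zero, since otherwise the argument for Theorem \ref{thm:main} would apply with $t=0$. So its grading is at most $\alpha_+-1$. The class of $\Psi\mu'$ is non-zero and torsion, so it is killed by a power of $V$, and its grading is at least $\alpha_-+1$. The first grading exceeds the second by $n(k-1)+N-1$. Hence $n(k-1)\leq2g(K)-2$.
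\end{proof}

\begin{proof}[Proof of (2)]
Put $s=\Ord(K)$, and suppose $s\leq n-2$. We must show $k\leq s$. By definition, $V^s$ kills the $V$-torsion of $\mathit{HFK}^-(K)=H_*(\CFL(K)/U)$, and hence that of $H_*(C(G)/U)$.

We construct homogeneous cycles $\mu_0=\mu,\mu_1,\mu_2,\dots$ of $C(G)$ with torsion homology classes. The class of $\mu_{i-1}$ is killed by a power of $V$, by Lemma \ref{lem:t}. So its image in $H_*(C(G)/U)$ is killed by $V^s$, and we can write
\[ V^s\mu_{i-1}=\partial v_i+U\mu_i . \]
Then $\mu_i$ is again a cycle with torsion class. The degree of $v_i$ is $(-i,is)$, and that of $\mu_i$ is $(-i-\frac12,is+\frac12)$. There are finitely many states, so $v_i$ and $\mu_i$ vanish for large $i$. Thus $z=x^\X+\sum_{i\geq1}v_i$ is a cycle of $E$, and $\phi_\X(z)=1$. By Lemma \ref{lem:key}(1), the states of $v_i$ have
\[ \eta\leq is-(n-2)(i-1)\leq s. \]
Lemma \ref{lem:key}(2) gives $k\leq s$.
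\end{proof}

\begin{proof}[Proof of (3)]
The composite in Proposition \ref{prop:known}(4) induces a non-zero grading-preserving endomorphism of $H_*(V^{-1}\CFL(K))\cong\F[U,V^{\pm1}]$, which must be the identity. So it is a homotopy equivalence once $V$ is inverted, and it induces the identity on $H_*(\CFL(K)/(U,V-1))\cong\F$. Apply it to each summand in Proposition \ref{prop:known}(1). We obtain a chain map $\psi\colon C(G)\to C(G)$ of degree zero, which factors through a sum of copies of $\CFL(K')$ and induces the identity on $H_*(C(G)/(U,V-1))$.

Put $t=t(K')$, so that $t\leq u(K')$. Then $V^t\psi(\mu)=\partial v$ with $v$ of degree $(-1,t)$, and $z=\psi(x^\X)+v$ is a cycle of $E$. Modulo $(U,V-1)$ we have $\psi(x^\X)=x^\X+\partial v'$, where $v'$ is a sum of states with $h_\X=-\frac12$. So in $E$, the cycle $z+\partial v'$ is $x^\X$ plus states with $h_\X<0$, and $\phi_\X(z)=1$.

By Lemma \ref{lem:key}(1), the states of $\psi(x^\X)$ have $\eta\leq n-2<k$, and those of $v$ have $\eta\leq t$. Lemma \ref{lem:key}(2) gives $k\leq t$.
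\end{proof}

We finish with examples which show that the bounds are sharp. Part (2) should be compared with the slice knots with $\omega=n-2$ found in \cite{hkk}.

\begin{prop}\label{prop:sharp}
In each of the following cases there is a braid $\beta\in B_n$ whose closure is a knot $K$ with the stated property.
\begin{enumerate}
\item For $n\geq2$ and $k\geq0$: $[\beta]_D=u(K)=k$.
\item For $n\geq3$: $K$ is ribbon and $[\beta]_D=\mathcal F(K)=n-2$.
\item For $n\geq 2$ and $k\geq1$ coprime to $n-1$: $[\beta]_D=k=1+(2g(K)-2)/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that $\beta$ has {\it type} $k$ if $\beta=\Delta^{2k}v\sigma_1b$, where the word $v$ contains no $\sigma_1^{-1}$ and $b\in\langle\sigma_2,\dots,\sigma_{n-1}\rangle$. Then $[\beta]_D\geq k$. Suppose $n\geq3$, and write $\Lambda=\sigma_1\rho\sigma_1$. For $c\in\langle\sigma_3,\dots,\sigma_{n-1}\rangle$, put $\gamma=b^{-1}\rho c\sigma_2$. The relation $\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^{-1}$ gives
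\[ \beta\cdot\gamma\sigma_1\gamma^{-1}=\Delta^{2k+2}\,(v\tau^{-1}c\sigma_2)\,\sigma_1\,(\gamma\sigma_2)^{-1}. \]
So both $\beta\gamma\sigma_1\gamma^{-1}$ and $\beta\gamma\sigma_1^2\gamma^{-1}$ have type $k+1$.

(1) For $n=2$ take $\sigma_1^{2k+1}$. For $n\geq3$, start with $\sigma_1\cdots\sigma_{n-1}$, which has type $0$ and closes to the unknot. Multiply $k$ times by a suitable $\gamma\sigma_1^2\gamma^{-1}$. Each multiplication is a crossing change, so $u(K)\leq k\leq[\beta]_D$. Corollary \ref{cor:main} gives equality.

(2) Let braids act on $\{1,\dots,n\}$ through their permutations, and suppose $b(2)=2$. Given $j\geq3$, choose $c$ with $c(3)=b(j)$. Then $\gamma\sigma_1\gamma^{-1}$ induces the transposition $(1\ j)$, and the new last factor $(\gamma\sigma_2)^{-1}$ again fixes $2$. Start with $\sigma_1$, and multiply by such a band for each of $j=3,\dots,n$. The result has type $n-2$ and closes to a knot. This knot is obtained from the $(n-1)$-component unlink $\widehat{\sigma_1}$ by adding $n-2$ bands. So it is ribbon with $\mathcal F(K)\leq n-2$, and Corollary \ref{cor:main} gives equality.

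(3) Put $\theta=\sigma_1\cdots\sigma_{n-1}$ and $\beta=\theta^{nk}(\sigma_2\cdots\sigma_{n-1})^{-nk}\sigma_1$. This braid has type $k$, and it closes to a knot because $nk$ is coprime to $n-1$. It is the product of the braids $\theta^i\sigma_1\theta^{-i}$ for $i=nk-1,\dots,0$, followed by $\sigma_1$. Each factor is a band generator. So $K$ has a Seifert surface made of $n$ discs and $nk+1$ bands, and $2g(K)-2\leq n(k-1)$. Theorem \ref{thm:knots}(1) gives equality.
\end{proof}

\end{document}
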